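\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Optimal Wasserstein Stability Exponents for Poincar\'e-Type Inequalities with Self-Decomposable Target Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a probability measure satisfies the Poincar\'e-type inequality of a self-decomposable law with finite second moment, up to a deficit $\e$. We determine the largest possible $p$-Wasserstein distance between the two measures, in every dimension and for every $p\in[1,2]$. On the real line it is of order $\e^{1/3+1/(9p)}$, that is, $\e^{4/9}$ for $W_1$ and $\e^{7/18}$ for $W_2$. In every dimension $d\geq2$ it is of order $\e^{3/8}$. These exponents cannot be increased even if the constant depends on the target. In particular, the square-root estimate known for the Gaussian measure fails for self-decomposable laws. The proofs combine Stein's method with smoothing estimates for Ornstein--Uhlenbeck semigroups with jumps.
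\end{abstract}

\noindent Keywords: self-decomposability, Stein's method, Poincar\'e-type inequality, stability, Wasserstein distances. MSC 2020: 60E07; 60E15; 26D10.

\section{Introduction}
\subsection{Overview and main results}
A Poincar\'e inequality, tested on linear functions, bounds the variance. When this bound is almost attained, the measure should be close to an extremal one. Courtade, Fathi and Pananjady \cite{CFP} made this precise in the Gaussian case: a centered law on $\R^d$ with identity covariance and Poincar\'e constant $1+\e$ is within $W_2$-distance $\sqrt{d\e}$ of the standard Gaussian measure. This paper finds the corresponding estimate for self-decomposable (SD) laws.

Let $\mu$ be a centered SD law on $\R^d$ without Gaussian component, with L\'evy measure $\nu$, and with
\[
0<\sigma^2:=\int\|u\|^2\nu(du)=\int\|x\|^2\mu(dx)<+\infty .
\]
Let $X$ be a centered square-integrable random vector with law $\mu_X$, and let $\nu_X$ be a L\'evy measure with finite second moment. Write $\Delta_uf(x)=f(x+u)-f(x)$ and assume that
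\begin{equation}\label{P}
\Var f(X)\leq\E\int|\Delta_uf(X)|^2\nu_X(du),\qquad f\in\mathcal C^1_b(\R^d).
\end{equation}
This holds when $(\mu_X,\nu_X)=(\mu,\nu)$, by \cite{Chen}. Set
\[
\delta=\int\|u\|^2\nu_X(du)-\E\|X\|^2\geq0,\qquad \delta'=\int\|u\|^2|\nu_X-\nu|(du),
\]
and call $(\delta+\delta')/\sigma^2$ the \emph{deficit}. For instance, if $\nu_X=(1+\e/2)\nu$ and $\E\|X\|^2=\sigma^2$, the deficit is $\e$.

Arras \cite[Theorem 1.1]{Arras} proved that
\begin{equation}\label{arras}
d_{W_2}(\mu_X,\mu)\leq\frac12\Big(\delta\int\|u\|^2\nu_X(du)\Big)^{1/2}+\frac{\delta'}2 .
\end{equation}
Here $d_{W_2}$ is a smooth distance, whose test functions are bounded by $1$ together with their first two derivatives. That theorem assumes that $\mu$ is non-degenerate, that the radial profile of $\nu$ is positive and independent of the direction, that $\nu_X=\omega_X(\|u\|)\nu$, and that $\mu_X*\nu_X\ll\mu_X$. Passing from \eqref{arras} to $W_1$ by regularizing Lipschitz functions costs a square root, and so leads at best to the exponent $1/4$.

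We drop these four assumptions and work with the transport distances $W_p$ themselves. Define
\[
\mathcal W_{d,p}(\e)=\sup\ W_p(\mu_X,\mu)/\sigma ,
\]
where the supremum runs over all $(\mu,\mu_X,\nu_X)$ as above with deficit at most $\e$. Since $\mu$ may have no moment beyond the second, the relevant range is $1\leq p\leq2$. Our main result concerns the real line.

\begin{thm}\label{T1}
There are absolute constants $c,C>0$ such that, for all $p\in[1,2]$ and all $\e\in(0,1]$,
\[
c\,\e^{\frac13+\frac1{9p}}\leq\mathcal W_{1,p}(\e)\leq C\,\e^{\frac13+\frac1{9p}} .
\]
In particular, if $d=1$ and the deficit is at most $\e$, then
\[
W_1(\mu_X,\mu)\leq C\sigma\e^{4/9},\qquad W_2(\mu_X,\mu)\leq C\sigma\e^{7/18}.
\]
\end{thm}

In higher dimensions the exponent is smaller and does not depend on $p$.

\begin{thm}\label{T2}
There are absolute constants $c,C>0$ such that, for all $d\geq2$, all $p\in[1,2]$ and all $\e\in(0,1]$,
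\[
c\,\e^{3/8}\leq\mathcal W_{d,p}(\e)\leq C\,(d\e)^{3/8}.
\]
\end{thm}

We do not claim that the factor $d^{3/8}$ is optimal. The lower bounds above use targets that vary with $\e$. The next theorem shows that fixing the target does not improve the exponents. Put $\theta(1,p)=1/3+1/(9p)$, and $\theta(d,p)=3/8$ for $d\geq2$.

\begin{thm}\label{T3}
For each $d\geq1$ there are a non-degenerate centered SD law $\mu$ on $\R^d$ with bounded jumps, numbers $\e_k\to0$ and laws $\mu_{X_k}$ with the following properties. Each $X_k$ has the mean and covariance of $\mu$ and satisfies \eqref{P} with $\nu_{X_k}=(1+\e_k)\nu$, and
\[
W_p(\mu_{X_k},\mu)\geq\e_k^{\theta(d,p)+o(1)},\qquad p\in[1,2].
\]
If $d\geq2$, the total variation distance between $\mu_{X_k}$ and $\mu$ stays bounded away from $0$.
\end{thm}

Informally, the exponents arise as follows. The Ornstein--Uhlenbeck process attached to $\mu$ may move by a linear drift and by jumps of size $1/N$. These jumps preserve an oscillation of period $1/N$. The drift destroys it, except within distance $N^{-1/3}$ of the origin. In the plane, $N^{1/3}$ such regions, carrying different frequencies, can fill a set of fixed area. On the line this is impossible, and proving so is the main step of the paper.

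\subsection{Literature review on stability for Poincar\'e inequalities}
Equality cases were characterized by Borovkov and Utev \cite{BU} for the normal law, and by Chen and Lou \cite{CL} for infinitely divisible laws. Utev \cite{Utev} proved a square-root estimate in total variation for the normal law on $\R$. By Theorem \ref{T3}, it has no analogue for general SD laws when $d\geq2$. The estimate of \cite{CFP} relies on the Stein discrepancy bound of Ledoux, Nourdin and Peccati \cite{LNP}. Serres \cite{Serres} treated reversible diffusions. The closest earlier results are \cite[Theorem 4.5]{AH} and its weighted version \eqref{arras}, both in the smooth distance.

The step from \eqref{P} to an approximate Stein identity follows \cite{CFP,AH,Arras}, and the semigroup is that of \cite{AH}. Smoothing by moving jump times is an idea of Carlen and Pardoux \cite{CP}. The determinant estimate in Lemma \ref{hell} is a form of the elliptical potential lemma \cite{APS}. Lemma \ref{transport}(ii) is a variant of Peyre's inequality \cite{Peyre}, and Lemma \ref{esseen} uses Esseen's argument for concentration functions \cite{Esseen}. Our examples resemble the quasimodes of non-self-adjoint operators \cite{Davies}.

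\subsection{Organization}
Section \ref{S2} derives the approximate Stein identity. Section \ref{S3} proves a smoothed $W_2$ estimate and the upper bound in Theorem \ref{T2}. Section \ref{S4} proves the upper bound in Theorem \ref{T1}. Section \ref{S5} contains all the lower bounds. Three technical lemmas are proved in the Appendix.

\section{Notations and Preliminaries}\label{S2}
The letters $c,C$ denote positive absolute constants, unless stated otherwise, and $Z$ has law $\mu$. For a probability measure $\alpha$, set
\[
\cE_{\nu,\alpha}(f,g)=\iint\langle\Delta_uf(x);\Delta_ug(x)\rangle\,\nu(du)\alpha(dx),\qquad \cE_{\nu,\alpha}(f)=\cE_{\nu,\alpha}(f,f).
\]

Self-decomposability means that there is a L\'evy measure $\Pi$ such that
\begin{equation}\label{Pi}
\int F\,d\nu=\int\Pi(dv)\int_0^1F(rv)\frac{dr}r,\qquad F\geq0;
\end{equation}
see \cite[Theorem 17.5]{Sato}. Thus $\int\|v\|^2\Pi(dv)=2\sigma^2$, and the image of $\nu$ under $u\mapsto ru$, $0<r\leq1$, is at most $\nu$. Let $Y_t$ be centered and infinitely divisible, with the L\'evy measure obtained by restricting $r$ to $[e^{-t},1]$ in \eqref{Pi}. Then $P_th(x)=\E h(e^{-t}x+Y_t)$ is a Markov semigroup with invariant and limiting law $\mu$, and $\nabla P_th=e^{-t}P_t\nabla h$. On $\mathcal C_b^\infty$ its generator is \cite{AH}
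\begin{align*}
\cL h(x)&=-\langle x;\nabla h(x)\rangle+\int\langle u;\Delta_u\nabla h(x)\rangle\nu(du)\\
&=-\langle x;\nabla h(x)\rangle+\int\big(\Delta_vh(x)-\langle v;\nabla h(x)\rangle\big)\Pi(dv).
\end{align*}

We realize $Z$ as the compensated sum of the points of a Poisson process $\omega$ with intensity $\nu$. We use Mecke's formula
\[
\E\sum_{u\in\omega}F(u,\omega)=\int\E F(u,\omega+\delta_u)\nu(du).
\]
We also use the chaos expansion \cite{LP}: for Lipschitz $f$ there are $a_k\geq0$ with
\begin{equation}\label{chaos}
\Var f(Z)=\sum_{k\geq1}a_k,\qquad\cE_{\nu,\mu}(f)=\sum_{k\geq1}ka_k,\qquad a_1=\int|\E\Delta_uf(Z)|^2\nu(du).
\end{equation}
Linear functions have $a_k=0$ for $k\geq2$, so polarization gives
\begin{equation}\label{stein}
\E Zf(Z)=\int u\,\E\Delta_uf(Z)\,\nu(du).
\end{equation}
The facts of this paragraph hold for every centered, square-integrable, infinitely divisible law without Gaussian component.

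In the proofs of the upper bounds we rescale so that $\sigma=1$, and we assume that the deficit is at most $\e\leq1$.

\begin{lem}\label{approx}
There is a probability measure $m$ with $\int\|x\|^2dm\leq3$ and $W_2(m,\mu_X)\leq\sqrt\e$ such that, for all $h\in\mathcal C_b^\infty$,
\begin{equation}\label{S}
\Big|\int\cL h\,dm\Big|\leq3\sqrt\e\,\cN(\nabla h),\qquad\text{where }\ \cN(f)^2=\cE_{\nu,m}(f)+\int\|f\|^2dm .
\end{equation}
Consequently,
\begin{equation}\label{S'}
\Big|\int h\,d(m-\mu)\Big|\leq3\sqrt\e\int_0^\infty e^{-t}\cN(P_t\nabla h)\,dt .
\end{equation}
\end{lem}

\begin{proof}
Let $\nu^+=(\nu_X-\nu)_+$. Let $V$ be independent of $X$, centered and infinitely divisible with L\'evy measure $\nu^+$, and let $m$ be the law of $X+V$. Since $\E\|V\|^2\leq\e$, the first two claims hold.

By \eqref{P}, the form
\[
Q(f,g)=\cE_{\nu+\nu^+,\mu_X}(f,g)-\operatorname{Cov}(f(X),g(X))
\]
is non-negative on $\mathcal C^1_b(\R^d,\R^d)$. By truncation and dominated convergence, it remains so on $\mathcal C^1$ maps with bounded derivative. Moreover $Q(\mathrm{id},\mathrm{id})\leq\delta+\delta'\leq\e$.

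Put $f=\nabla h$ and $F(x)=\E f(x+V)$. Jensen's inequality gives $\cE_{\nu,\mu_X}(F)\leq\cE_{\nu,m}(f)$. Applying \eqref{chaos} to $V$ gives $\cE_{\nu^+,\mu_X}(F)\leq\int\|f\|^2dm$. Hence $|Q(\mathrm{id},F)|\leq\sqrt\e\,\cN(f)$, by the Cauchy--Schwarz inequality for $Q$. Applying \eqref{stein} to $V$ gives
\[
\int\cL h\,dm=Q(\mathrm{id},F)-2\,\E\langle V;f(X+V)\rangle ,
\]
and \eqref{S} follows. Finally, $h-\int h\,d\mu=-\int_0^\infty\cL P_th\,dt$ yields \eqref{S'}.
\end{proof}

\begin{rem}
Use $\nu_X$ instead of $\nu+\nu^+$, and $F=\int_0^\infty\nabla P_th\,dt$. This map is $\frac12$-Lipschitz when $h$ is a test function for $d_{W_2}$. The same Cauchy--Schwarz step then gives \eqref{arras} without its four additional assumptions.
\end{rem}

It suffices to prove the upper bounds for $m$ in place of $\mu_X$. From now on $W_p$, written without arguments, means $W_p(m,\mu)$. Since $W_2\leq3$, we may assume that $\e$ is smaller than an absolute constant. We put $\ell=\log(1/\e)\geq1$.

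\section{Stability Estimate in Every Dimension}\label{S3}
Let $U,U_1,U_2,\dots$ be independent with density $\cos^2(\pi x/2)$ on $[-1,1]$. For $\eta\in(0,1]$, let $S=\eta d^{-1/2}(U_1,\dots,U_d)$, so that $\|S\|\leq\eta$. Denote by $\tilde m$ and $\tilde\mu$ the convolutions of $m$ and $\mu$ with the law of $S$.

The squared Hellinger distance $\mathsf h^2(\alpha,\beta)=\int(\sqrt{d\alpha}-\sqrt{d\beta})^2\leq2$ is jointly convex and subadditive on products, and it decreases under Markov kernels. Also $\mathsf h^2(U,U+z)\leq\pi^2z^2/4$. Set
\[
\Theta_t(u)=\mathsf h^2(Y_t+S,\ Y_t+S+u).
\]

\begin{lem}\label{hell}
For $t>0$ and $\tau=\min(t,1)$,
\[
\int\Theta_t\,d\nu\leq C_1d\,\tau^{-3}\log(1+\tau^3/\eta^2),
\]
where $C_1$ is an absolute constant.
\end{lem}

\begin{proof}
Since $\Theta_t$ is non-increasing in $t$, assume $t\leq1$. Put $L=(1-e^{-t})/2\in[t/4,t/2]$ and $r_0=1-L$. On $[e^{-t},1]$, the measure $dr/r$ dominates $L$ times the law of $r_0+LU$. Fix a finite measure $\Pi'\leq\Pi$. In law, $Y_t$ is then the sum of $\sum_{j\leq n}(r_0+LU_{d+j})v_j$ and of an independent vector, where $v_1,\dots,v_n$ are the points of a Poisson process with intensity $L\Pi'$.

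Condition on these points and on the independent vector. Then $Y_t+S$ is a translate of $A(U_1,\dots,U_{d+n})$, for a matrix $A$ with
\[
AA^T=B:=\frac{\eta^2}dI+L^2\sum_jv_jv_j^T .
\]
Every $u$ equals $Az$ for some $z$ with $\|z\|^2=\langle u;B^{-1}u\rangle$. Hence $\Theta_t(u)\leq C\,\E\min(1,\langle u;B^{-1}u\rangle)$. For $y\geq0$,
\begin{equation}\label{log}
\int_0^1\min(1,r^2y)\frac{dr}r\leq\log(1+y)\leq L^{-2}\log(1+L^2y).
\end{equation}
By Mecke's formula,
\[
\int\Pi'(dv)\int_0^1\Theta_t(rv)\frac{dr}r\leq\frac C{L^3}\,\E\sum_j\log\big(1+L^2\langle v_j;(B-L^2v_jv_j^T)^{-1}v_j\rangle\big).
\]
Let $B_j=\eta^2I/d+L^2\sum_{i\leq j}v_iv_i^T$. Since $B-L^2v_jv_j^T\geq B_{j-1}$, the $j$-th term is at most $\log\det B_j-\log\det B_{j-1}$. The sum is therefore at most
\[
\log\det(dB/\eta^2)\leq d\log(\operatorname{tr}B/\eta^2).
\]
Now use Jensen's inequality with $\E\operatorname{tr}B\leq\eta^2+2L^3$, and let $\Pi'$ increase to $\Pi$.
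\end{proof}

\begin{prop}\label{smooth}
For all $\eta\in(0,1]$,
\[
W_2(\tilde m,\tilde\mu)\leq\tfrac14W_2+C\sqrt\e\,\big(\sqrt d\,\eta^{-1/3}+\sqrt\ell\big).
\]
\end{prop}

\begin{proof}
\textit{Step 1: a negative Sobolev bound.} Let $M(t)$ be the bound of Lemma \ref{hell} plus $\ell$. The substitution $t=\eta^{2/3}y$ on $(0,1)$ gives
\[
G:=\int_0^\infty e^{-t}\sqrt{M(t)}\,dt\leq C\big(\sqrt d\,\eta^{-1/3}+\sqrt\ell\big).
\]
Let $w(dt)=G^{-1}e^{-t}\sqrt{M(t)}\,dt$, which is a probability measure. Let $\kappa_t=\Theta_t\nu/M(t)$, which has mass at most $1$. Let $m_t$ be the law of $e^{-t}X'+Y_t+S$, where $X'\sim m$ and the three vectors are independent.

Take $h\in\mathcal C_c^\infty$ and $\tilde h=\E h(\cdot+S)$. We use the inequality
\[
\Big\|\int g\,d(\alpha-\beta)\Big\|^2\leq2\,\mathsf h^2(\alpha,\beta)\int\|g\|^2d(\alpha+\beta),
\]
and the fact that the image of $\nu$ under $u\mapsto e^{-t}u$ is at most $\nu$. They give
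\[
\cN(P_t\nabla\tilde h)^2\leq3M(t)\int\|\nabla h\|^2d(m_t+m_t*\kappa_t).
\]
By \eqref{S'} and the Cauchy--Schwarz inequality,
\[
\Big|\int h\,d(\tilde m-\tilde\mu)\Big|\leq6\sqrt\e\,G\,\|\nabla h\|_{L^2(\gamma)},\qquad\gamma=\int(m_t+m_t*\kappa_t)\,w(dt).
\]
Let $\gamma_0=\int(\tilde\mu+\tilde\mu*\kappa_t)\,w(dt)$. Coupling $X'$ and $Z$ optimally and using the invariance of $\mu$, we get $W_2(\gamma,\gamma_0)^2\leq2W_2^2$.

\textit{Step 2: $\gamma_0$ is almost dominated by $\tilde\mu$.} Fix $t$, and write $M=M(t)$ and $\Xi=\sum_{u\in\omega}\Theta_t(u)$. For $F\geq0$, Mecke's formula gives
\[
\int F\,d(\tilde\mu*\kappa_t)=\E\Big[F(Z+S)\frac\Xi M\Big]\leq10\int F\,d\tilde\mu+4e^{-4M}\,\E\big[F(Z+S)e^{\Xi/2}\big].
\]
Here we used $y\leq4e^{M(y/2-4)}$ for $y\geq10$ and $M\geq1$. Since $e^{\Theta_t/2}-1\leq\Theta_t\leq2$, we have $\E e^{\Xi/2}\leq e^M$.

Under the probability measure with density proportional to $e^{\Xi/2}$, the process $\omega$ is Poisson with intensity $e^{\Theta_t/2}\nu$. The mean of $Z$ is then $\int u(e^{\Theta_t/2}-1)\nu(du)$, whose squared norm is at most $2M$, and its total variance is at most $e$. For $F=1+\|x\|^2$, the last term above is thus at most $CMe^{-3M}\leq C\e$. Therefore
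\[
\gamma_0\leq11\tilde\mu+\gamma',\qquad\text{with }\int(1+\|x\|^2)\,d\gamma'\leq C\e .
\]

\textit{Step 3: conclusion.} Let $b>0$ be a small absolute constant. By Lemma \ref{transport}(ii),
\[
W_2(\tilde m+b\gamma,\ \tilde\mu+b\gamma)\leq6G\sqrt{\e/b}.
\]
Using Lemma \ref{transport}(i), modify the common summand $b\gamma$ four times.
\begin{itemize}
\item Replace it by $b\gamma_0$. This costs at most $2\sqrt{2b}\,W_2$.
\item Increase it to $b(11\tilde\mu+\gamma')$, at no cost.
\item Replace $\gamma'$ by $\gamma'(\R^d)\tilde\mu$. This costs at most $C\sqrt\e$.
\item Increase it to $\tilde\mu$, at no cost. This is possible for small $b$.
\end{itemize}
Lemma \ref{transport}(iii) now gives $W_2(\tilde m,\tilde\mu)\leq6\sqrt{2b}\,W_2+CG\sqrt{\e/b}$. Choose $b$ so that $6\sqrt{2b}\leq1/4$.
\end{proof}

\noindent\textit{Proof of the upper bound in Theorem \ref{T2}.} We may assume $d\e\leq1$. Since $W_2\leq2\eta+W_2(\tilde m,\tilde\mu)$, Proposition \ref{smooth} with $\eta=(d\e)^{3/8}$ gives
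\begin{equation}\label{apriori}
W_p\leq W_2\leq C(d\e)^{3/8}.
\end{equation}
This also holds for $d=1$. $\square$

\section{Stability Estimate on the Real Line}\label{S4}
In this section $d=1$. Our goal is the following estimate.

\begin{prop}\label{W1}
$W_1\leq C\e^{4/9}$.
\end{prop}

\noindent\textit{Proof of the upper bound in Theorem \ref{T1}, given Proposition \ref{W1}.} Let $\phi$ be the absolute difference between the quantile functions of $m$ and $\mu$, and define $\tilde\phi$ likewise for $\tilde m$ and $\tilde\mu$. Since $|S|\leq\eta$, we have $\phi\leq\tilde\phi+2\eta$. Hence $\phi^2\leq4\eta\phi+4\tilde\phi^2$. Integrating over $(0,1)$,
\[
W_2\leq2\sqrt{\eta W_1}+2W_2(\tilde m,\tilde\mu).
\]
Propositions \ref{smooth} and \ref{W1} with $\eta=\e^{1/3}$ give $W_2\leq\frac12W_2+C\e^{7/18}$. By H\"older's inequality,
\[
W_p\leq W_1^{2/p-1}W_2^{2-2/p}\leq C\e^{1/3+1/(9p)}.\qquad\square
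\]

\subsection{Decomposition of the test function and of the jumps}
Define
\[
\Lambda(N)=\int\min(1,N^2v^2)\,\Pi(dv),\qquad\Lambda_*(N)=\int\log(1+N^2v^2)\,\Pi(dv).
\]
Both are continuous, non-decreasing and at most $2N^2$. By \eqref{log},
\begin{equation}\label{en}
\int\min(1,N^2u^2)\,\nu(du)\leq\Lambda_*(N).
\end{equation}
For $A\geq1$ and $y\geq0$ we have $\log(1+y)\leq(1+\log A)\min(1,y)+y/A$. Taking $A=2N^2/\Lambda(N)$, and then $A=N^2$, gives for $1\leq N\leq1/\e$
\begin{equation}\label{LL}
\Lambda_*(N)\leq C\Lambda(N)\Big(\frac{N^2}{\Lambda(N)}\Big)^{1/12},\qquad\Lambda_*(N)\leq C\ell\Lambda(N)+2 .
\end{equation}

It is enough to estimate $\int h\,d(m-\mu)$ for $h\in\mathcal C_c^\infty$ with $|h'|\leq1$. Let $\psi$ be an even Schwartz function whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $N\in\{1,2,4,\dots\}$, put $h_{\leq N}=h*N\psi(N\cdot)$ and $h_N=h_{\leq N}-h_{\leq N/2}$. The spectrum of $h_N$, meaning the support of its Fourier transform, lies in $\{N/2\leq|\xi|\leq2N\}$. Moreover,
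\[
N\|h-h_{\leq N}\|_\infty+\|h_{\leq N}'\|_\infty+N^{-1}\|h_{\leq N}''\|_\infty\leq C .
\]

Let $N_1$ be the largest power of two not exceeding $\e^{-4/9}$. Let $N_0\leq N_1$ be the largest power of two with $\Lambda_*(N_0)\leq\e^{-1/9}$. Then $\|h-h_{\leq N_1}\|_\infty\leq C\e^{4/9}$. By \eqref{S'} and \eqref{en},
\[
\Big|\int h_{\leq N_0}\,d(m-\mu)\Big|\leq C\sqrt{\e(1+\Lambda_*(N_0))}\leq C\e^{4/9}.
\]
It remains to treat the at most $C\ell$ values $N_0<N\leq N_1$. Fix one of them and write $\Lambda=\Lambda(N)$ and $\Lambda_*=\Lambda_*(N)$. By \eqref{LL},
\begin{equation}\label{big}
\Lambda\geq c\,\e^{-1/9}/\ell .
\end{equation}

Let $K\geq8$ be the absolute constant of Lemma \ref{density}. For small $\e$ we have $\Lambda\geq2K$. So there is $a\in[1/N,1]$ with $\Lambda(1/a)=K$. Split $\Pi=\Pi_0+\Pi_1$ according to $|v|\leq a$ or $|v|>a$. Then
\begin{equation}\label{split}
\Pi_1(\R)\leq K,\qquad\int v^2\,\Pi_0(dv)\leq Ka^2,\qquad\int\min(1,N^2v^2)\,\Pi_0(dv)\geq\Lambda/2 .
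\end{equation}

For the rest of the section, translate $m$ and $\mu$ by $\int v\,\Pi_1(dv)$, a number of modulus at most $\sqrt{2K}$. Distances are unchanged, and \eqref{S} holds with $\cL=\cL^0+\cL^1$, where
\[
\cL^0f=-xf'+\int(\Delta_vf-vf')\,\Pi_0(dv),\qquad\cL^1f=\int\Delta_vf\,\Pi_1(dv).
\]
Let $P^0_s$ and $Y^0_s$ be the semigroup and the random variables built from $\Pi_0$. Let $\varphi_s$ be the characteristic function of $Y^0_s$, and write $|\varphi_s|=e^{-\Psi_s}$.

\subsection{Time averages are small outside a small set}
Let $\cG$ be the set of real Schwartz functions with $\|g\|_\infty\leq1$ and spectrum in $\{N/4\leq|\xi|\leq4N\}$. Let $\cG'\subset\cG$ consist of those with spectrum in $\{N/2\leq|\xi|\leq2N\}$. For $t\leq1/4$ and a Borel function $w$ with $|w|\leq1$, set
\[
A_{t,w}=\frac1t\int_t^{2t}w(s)P_s^0\,ds,\qquad A_t=A_{t,1},
\]
\[
H_{t,w}(x)=\sup_{g\in\cG}|A_{t,w}g(x)|,\qquad H_t^{(2)}(x)=\sup_{g\in\cG'}|A_tA_tg(x)| .
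\]
The operator $P_s^0$ multiplies the spectrum by $e^{-s}$, so $A_t\cG'\subset\cG$.

Both envelopes are bounded by $1$ and are $CNt$-Lipschitz. Indeed, $\cG$ and $\cG'$ are translation invariant, and Bernstein's inequality $\|g'\|_\infty\leq4N$ gives
\[
\big|P_s^0g(x+z)-P_s^0[g(\cdot+z)](x)\big|\leq4Ns|z| .
\]

\begin{lem}\label{key}
Let $\Lambda^{-1/2}\leq t\leq\ell^{-2}$ and $|z|\leq a$. Then
\[
\E H_{t,w}(Z+z)^2+\E H_t^{(2)}(Z)\leq Cq(t)+C\e^2,\qquad q(t):=\frac{e^{-ct^3\Lambda}}{t\sqrt\Lambda}.
\]
\end{lem}

\begin{proof}
Let $\chi_0$ be smooth, equal to $1$ on $\{1/4\leq|\xi|\leq4\}$ and supported in $\{1/8\leq|\xi|\leq8\}$. For $g\in\cG$, Fourier inversion gives $A_{t,w}g(x)=\int k(x,y)g(x+y)\,dy$, where
\[
k(x,y)=\frac1{2\pi}\int\alpha(x,\xi)e^{-i\xi y}d\xi,\qquad
\alpha(x,\xi)=\frac{\chi_0(\xi/N)}t\int_t^{2t}w(s)e^{ix\xi(e^{-s}-1)}\varphi_s(\xi)\,ds .
\]
Fix $R\geq a$ and put $\varrho=a\sqrt t+tR\leq2R$. By the Cauchy--Schwarz inequality and Plancherel's theorem in $y$,
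\begin{equation}\label{CS}
|A_{t,w}g(x)|^2\leq J(x)\int g(x+y)^2\frac{\varrho\,dy}{\varrho^2+y^2},
\end{equation}
where
\[
J(x)=\frac\varrho{2\pi}\int\big(|\alpha|^2+\varrho^{-2}|\partial_\xi\alpha|^2\big)d\xi .
\]

Next use Plancherel's theorem in $x$, with the variable $\xi(e^{-s}-1)$. For $|\xi|\geq N/8$ and any bounded $\beta$,
\[
\int\Big|\frac1t\int_t^{2t}\beta(s)e^{ix\xi(e^{-s}-1)}ds\Big|^2dx\leq\frac C{Nt^2}\int_t^{2t}|\beta(s)|^2ds .
\]
The derivative $\partial_\xi\alpha$ is a sum of three integrals of this form, the last one being multiplied by $x$. By Lemma \ref{esseen}, their amplitudes are at most $Ce^{-\Psi_s/2}$ times $1/N$, $a\sqrt t$ and $t$ respectively. Also $1/N\leq Ca\sqrt t$, because $KN^2a^2\geq\Lambda/2\geq1/(2t)$ by \eqref{split}. Using Lemma \ref{esseen} again,
\begin{align}
\int_{-R}^RJ(x)\,dx&\leq\frac{C\varrho}{Nt^2}\int_t^{2t}\int_{N/8\leq|\xi|\leq8N}e^{-\Psi_s(\xi)}d\xi\,ds\nonumber\\
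&\leq\frac{C\varrho\,e^{-ct^3\Lambda}}{t\sqrt{t\Lambda}}=C(a+\sqrt tR)\,q(t).\label{J}
\end{align}
By \eqref{CS}, $H_{t,w}^2\leq\pi J$. Hence
\begin{equation}\label{H}
\int_{-R}^RH_{t,w}^2\,dx\leq C(a+\sqrt tR)\,q(t)\qquad\text{for every }R\geq a .
\end{equation}

Now take $w=1$ and apply \eqref{CS} to $A_tg$, with $g\in\cG'$. This function belongs to $\cG$ and is bounded in modulus by $H_{t,1}$. Since
\[
\int_{-R}^R\frac{\varrho\,dx}{\varrho^2+(y-x)^2}\leq C\min(1,R^2/y^2),
\]
we obtain
\begin{align*}
\int_{-R}^RH_t^{(2)}dx&\leq C\Big(\int_{-R}^RJ\,dx\Big)^{1/2}\Big(\int H_{t,1}(y)^2\min(1,R^2/y^2)\,dy\Big)^{1/2}\\
&\leq C(a+\sqrt tR)\,q(t).
\end{align*}
The last step uses \eqref{J}, and \eqref{H} at the radii $2^jR$, $j\geq0$.

By Lemma \ref{density}, $Z+z$ has a density bounded by $C/(a+|x|)$. Cover $[-1/\e,1/\e]$ by $[-a,a]$ and by at most $C\ell$ dyadic shells of radii $R=2^ja$. Their total contribution to either expectation is at most
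\[
Cq(t)\sum_j\big(2^{-j}+\sqrt t\big)\leq Cq(t).
\]
The complement has probability at most $C\e^2$, by Chebyshev's inequality.
\end{proof}

\subsection{Proof of Proposition \ref{W1}}
\textit{Step 1: a truncated Stein equation.} Put $t_1=(\ell^2/\Lambda)^{1/3}$. By \eqref{big}, $t_1\leq C\ell\e^{1/27}$, so $4t_1\leq\ell^{-2}$ for small $\e$. Let $T\in[\Lambda^{-1/2},t_1]$, to be chosen later. Let $\vartheta(s)$ be the probability that the sum of two independent uniform variables on $[T,2T]$ exceeds $s$, and define
\[
f=\int_0^{4T}\vartheta(s)P_s^0h_N\,ds .
\]
Integration by parts in $s$ gives $\cL^0f=A_TA_Th_N-h_N$. Since $\int\cL f\,d\mu=0$,
\begin{equation}\label{three}
\int h_N\,d(m-\mu)=\int A_TA_Th_N\,d(m-\mu)+\int\cL^1f\,d(m-\mu)-\int\cL f\,dm .
\end{equation}
We have $|A_TA_Th_N|\leq CH_T^{(2)}/N$, and $H_T^{(2)}$ is $CNT$-Lipschitz. By Lemma \ref{key}, the first term is at most $C(q(T)/N+\e^2+TW_1)$ in modulus. Since $|f'|\leq CT$, the function $\cL^1f$ is $CT$-Lipschitz. So the second term is at most $CTW_1$ in modulus.

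\textit{Step 2: the third term.} By \eqref{S}, it is at most $3\sqrt\e\,\cN(f')$ in modulus. Write
\[
f'=\int_0^{4T}\vartheta(s)e^{-s}P_s^0h_N'\,ds=F_0+\sum_tF_t .
\]
Here $F_0$ is the integral over $[0,\Lambda^{-1/2}]$, and $F_t$ is the integral over $[t,2t]$, for $t=2^j\Lambda^{-1/2}\leq4T$ with $j\geq0$. Since $|F_0|+|F_0'|/N\leq C\Lambda^{-1/2}$, \eqref{en} gives $\cN(F_0)\leq C\sqrt{\Lambda_*/\Lambda}$.

With $w_i(s)=\vartheta(s)e^{-is}$ for $i=1,2$, we have
\[
|F_t|\leq CtH_{t,w_1},\qquad|F_t'|\leq CNtH_{t,w_2}.
\]
Lemma \ref{key} and the Lipschitz property give, for $|z|\leq a$,
\[
\|H_{t,w_i}(\cdot+z)\|_{L^2(m)}\leq C\,r(t),\qquad r(t):=\sqrt{q(t)}+\e+NtW_2 .
\]
Thus $\|F_t\|_{L^2(m)}\leq Ct\,r(t)$, and $\|\Delta_uF_t\|_{L^2(m)}\leq Ct\min(1,N|u|)\,r(t)$ for $|u|\leq a$. For $|u|>a$ we use $|F_t|\leq Ct$ and
\[
\nu(|u|>a)\leq\Lambda_*(1/a)\leq C\ell,
\]
which follows from \eqref{Pi} and \eqref{LL}. Hence $\cN(F_t)\leq Ct\big(\sqrt{\Lambda_*}\,r(t)+\sqrt\ell\big)$.

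Summing over the dyadic values of $t$,
\[
\Lambda^{-1/2}+\sum_tt\sqrt{q(t)}\leq C\Lambda^{-1/4}\min(T,\Lambda^{-1/3})^{1/2}.
\]
The other contributions to $\sqrt\e\,\cN(f')$ add up to at most $C\sqrt\e+C\sqrt{\e\Lambda_*}\,Nt_1^2W_2$. By \eqref{apriori}, \eqref{LL} and \eqref{big},
\[
\sqrt{\e\Lambda_*}\,Nt_1^2W_2\leq C\ell^2\e^{\frac12+\frac1{54}-\frac49+\frac38}=C\ell^2\e^{\frac49+\frac1{216}} .
\]
So \eqref{three} yields
\begin{equation}\label{hN}
\Big|\int h_N\,d(m-\mu)\Big|\leq CI_N+Ct_1W_1+C\ell^2\e^{\frac49+\frac1{216}},
\end{equation}
where
\[
I_N=\frac{q(T)}N+\sqrt{\e\Lambda_*}\,\Lambda^{-1/4}\min(T,\Lambda^{-1/3})^{1/2}.
\]

\textit{Step 3: choice of $T$.} Let $T_0=\e^{-1/3}N^{-2/3}\Lambda^{-1/2}$, which is at least $\Lambda^{-1/2}$. If $T_0\leq\Lambda^{-1/3}$, take $T=T_0$. Otherwise take $T=t_1$, for which $q(T)\leq e^{-c\ell^2}\leq\e$. In both cases,
\[
I_N\leq\e+\Big(1+\sqrt{\Lambda_*/\Lambda}\Big)\min\big(\e^{1/2}\Lambda^{1/12},\ \e^{1/3}N^{-1/3}\big).
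\]
By \eqref{LL}, the factor before the minimum is at most $C(N^2/\Lambda)^{1/24}$. Bound the minimum by its first entry and use $\Lambda\leq2N^2$. Alternatively, bound it by the geometric mean of its two entries. This gives
\[
I_N\leq\e+C\min\big(\e^{1/2}N^{1/6},\ \e^{5/12}N^{-1/12}\big).
\]
Both entries equal $\e^{4/9}$ at $N=\e^{-1/3}$, so the sum of the $I_N$ over the dyadic range is at most $C\e^{4/9}$. Summing \eqref{hN} and taking the supremum over $h$, we obtain
\[
W_1\leq C\e^{4/9}+C\ell^2\e^{1/27}W_1 .
\]
For small $\e$, the last term is absorbed into the left-hand side. $\square$

\section{Optimality of the Exponents}\label{S5}
\subsection{A perturbation result}
Let $d\in\{1,2\}$, and let $B_R$ be the centered ball of radius $R$. Let $\mu$ be a centered SD law such that $\Pi$ is supported in $B_1$, such that $\Pi(\{e_1/N\})\geq\lambda>0$ for some $N\geq8$, and such that $\mu$ has a density at least $c_0>0$ on $B_6$. Define
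\[
\cM f(x)=\int_0^1f(x+re_1/N)\,dr,\qquad D=I-\cM,
\]
\[
\cS\rho(x)=x\rho(x)-\int u\big(\rho(x-u)-\rho(x)\big)\nu(du).
\]
Adjoints and the norm $\|\cdot\|_2$ refer to Lebesgue measure. In this subsection, constants may depend on $c_0$.

\begin{prop}\label{pert}
There are $\eta,c,C>0$ with the following property. Let $\rho_0$ be smooth, real, supported in $B_4$, with $|\rho_0|\leq1$, and assume that
\[
\lambda^{-1}\big(\|\cS\rho_0\|_2+\|\rho_0\|_2/N\big)^2\leq\epsilon\leq c .
\]
Put $\rho=(D^*)^3\rho_0$. Then $\mu_X=\mu+\eta\rho\,dx$ is a probability measure with the mean and covariance of $\mu$, and it satisfies \eqref{P} with $\nu_X=(1+C\epsilon)\nu$.
\end{prop}

\begin{proof}
We have $|\rho|\leq8$, and $D^3$ annihilates polynomials of degree at most two. This gives the first assertion for small $\eta$. Let $Q_0(f)=\cE_{\nu,\mu}(f)-\Var f(Z)$ and $Q(f)=\cE_{\nu,\mu_X}(f)-\Var f(X)$, and fix $f\in\mathcal C_b^1$.

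\textit{Step 1: a gap above the linear functions.} Put $\beta(u)^2=\Var\Delta_uf(Z)$. By \eqref{chaos},
\[
\int\beta^2d\nu=\sum_{k\geq2}ka_k\leq2Q_0(f).
\]
Let $w$ be a smooth probability density supported in $B_1$. Put $\bar f(u)=\int w(y)f(y+u)\,dy$ and $b=\nabla\bar f(0)$. Since $\int w=1$ and $\int\nabla w=0$, the lower bound on the density gives
\[
|\bar f(u)-\bar f(0)-\E\Delta_uf(Z)|\leq C\beta(u),\qquad
\|\nabla\bar f(u)-b\|=\Big\|\int\Delta_uf\,\nabla w\,dy\Big\|\leq C\beta(u).
\]
For $\|u\|\leq1$, it follows that
\[
|\E\Delta_uf(Z)-\langle b;u\rangle|\leq C\beta(u)+C\int_0^1\beta(ru)\,dr .
\]
Write $f=\langle b;\cdot\rangle+g+\text{const}$, with $\int g\,d\mu=0$. Recall that $\int\beta(ru)^2\nu(du)\leq\int\beta^2d\nu$, and note that $Q_0(g)=Q_0(f)$ by \eqref{stein}. We obtain
\[
E:=\cE_{\nu,\mu}(g)=\int\big(\beta(u)^2+|\E\Delta_uf(Z)-\langle b;u\rangle|^2\big)\nu(du)\leq CQ_0(g).
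\]
Since $|\mu_X-\mu|\leq(8\eta/c_0)\mu$, we have $Q(g)\geq Q_0(g)-16\eta E/c_0\geq cE$ for small $\eta$.

\textit{Step 2: the cross term.} The covariances of $X$ and $Z$ agree, so $Q(\langle b;\cdot\rangle)=0$. By \eqref{stein},
\[
Q(f)=Q(g)-2\eta\Big\langle b;\int g\,\cS\rho\,dx\Big\rangle .
\]
We have $\cS D^*-D^*\cS=-\mathcal K$, where
\[
\mathcal K\rho_0(x)=\frac{e_1}N\int_0^1r\rho_0(x-re_1/N)\,dr .
\]
The operator $\mathcal K$ commutes with $D^*$. Thus $\cS\rho=D^*k$ with $k=(D^*)^2\cS\rho_0-3D^*\mathcal K\rho_0$. This function is supported in $B_6$, and $\|k\|_2\leq6\sqrt{\lambda\epsilon}$. By \eqref{Pi},
\[
\int_{B_6}(Dg)^2dx\leq\frac1{c_0}\int_0^1\E|\Delta_{re_1/N}g(Z)|^2dr\leq\frac E{c_0\lambda}.
\]
Consequently,
\[
Q(f)\geq cE-C\|b\|\sqrt{\epsilon E}\geq\frac c2E-C\epsilon\|b\|^2 .
\]
Finally, $\|b\|^2\leq C\cE_{\nu,\mu_X}(\langle b;\cdot\rangle)\leq C\cE_{\nu,\mu_X}(f)+CE$. For small $\epsilon$ this gives $Q(f)\geq-C\epsilon\,\cE_{\nu,\mu_X}(f)$, which is the claim.
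\end{proof}

\subsection{The examples}
Let $n$ be a large integer and $N=n^3$. Define
\[
\Pi_n=N^2(\delta_{1/N}+\delta_{-1/N})\qquad(d=1),
\]
\[
\Pi_n=N^2(\delta_{e_1/N}+\delta_{-e_1/N})+n^4\big(\delta_{e_1/n^2}+\delta_{e_2/n^2}+\delta_{-(e_1+e_2)/n^2}\big)\qquad(d=2).
\]
Let $\mu_n$ be the associated centered SD law. Its covariance is non-degenerate and does not depend on $n$, and $\mu_n$ converges weakly to a Gaussian law. By \eqref{cin} in the Appendix,
\[
|\widehat{\mu_n}(\xi)|\leq\prod_i(1+\xi_i^2/n^4)^{-c_1n^4}.
\]
This bound decreases with $n$ and is integrable for large $n$. So the densities converge uniformly. For large $n$ they are at most $C$ everywhere and at least $c$ on $B_7$. Proposition \ref{pert} applies with $\lambda=N^2$.

We need one expansion. Let $A$ be smooth and compactly supported. Suppose that every atom $v$ of $\Pi_n$ satisfies
\begin{equation}\label{res}
z:=\langle\xi;v\rangle\in2\pi\mathbb Z,\qquad|z|\geq cN\|v\| .
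\end{equation}
Expand $r\mapsto A(x-rv)$ to first order, and integrate the remainder by parts. This gives
\[
\int_0^1e^{-irz}A(x-rv)\,dr=-\frac iz\langle v;\nabla A(x)\rangle+O\Big(\frac{\|v\|^2\|\nabla^2A\|_\infty}{|z|}\Big).
\]
Since $\int v\,\Pi_n(dv)=0$, it follows that
\begin{equation}\label{exp}
\cS\big(e^{i\langle\xi;x\rangle}A\big)=e^{i\langle\xi;x\rangle}\Big(xA+i\Gamma\nabla A+O\big(\|\nabla^2A\|_\infty/N\big)\Big),
\end{equation}
where
\[
\Gamma=\int\frac{vv^T}{\langle\xi;v\rangle}\,\Pi_n(dv).
\]
The left-hand side of \eqref{exp} vanishes at distance more than $2/n^2$ from the support of $A$.

Fix a non-zero smooth function $\chi$ with $0\leq\chi\leq1$, supported in $[-1/4,1/4]$.

\medskip
\noindent\textit{The line.} Take $\xi=2\pi N$, $A(x)=\chi(nx)$ and $\rho_0=\operatorname{Re}(e^{i\xi x}A)$. Here $\Gamma=0$. By \eqref{exp}, $\cS\rho_0=O(1/n)$, and it is supported in an interval of length $O(1/n)$. So $\|\cS\rho_0\|_2\leq Cn^{-3/2}$, and we may take $\epsilon=Cn^{-9}$.

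\medskip
\noindent\textit{The plane.} For integers $n\leq j\leq2n$, put $s=j/n$, $\xi_j=2\pi N(1,s)$ and $\tau=(-s,1)$. Condition \eqref{res} holds, and a direct computation gives
\[
\Gamma=\frac1{2\pi n}\Big(e_1e_1^T+\frac{e_2e_2^T}s-\frac{(e_1+e_2)(e_1+e_2)^T}{1+s}\Big)=\frac{\tau\tau^T}{2\pi ns(1+s)}.
\]
Define
\[
A_j(x)=\chi\big(n(x_1+sx_2)\big)\,\chi(x_2-1)\,e^{i\pi ns(1+s)x_2^2},\qquad\rho_0=\operatorname{Re}\sum_je^{i\langle\xi_j;x\rangle}A_j .
\]
The supports of the $A_j$ lie in $B_4$ and are at mutual distance at least $c/n$. Since $\langle\tau;\nabla\rangle(x_1+sx_2)=0$, we have $i\Gamma\nabla A_j=-x_2\tau A_j+O(1/n)$. Therefore
\[
xA_j+i\Gamma\nabla A_j=(x_1+sx_2)e_1A_j+O(1/n)=O(1/n).
\]
Also $\|\nabla^2A_j\|_\infty\leq Cn^2$. By \eqref{exp} and the separation of the supports, $\|\cS\rho_0\|_2\leq C/n$. So we may take $\epsilon=Cn^{-8}$.

\medskip
\noindent\textit{Proof of the lower bounds in Theorems \ref{T1} and \ref{T2}.} Integration by parts in $x_1$ shows that $\|\rho_0\|_2^2$ is of order $1/n$ on the line, and of order $1$ in the plane. All the frequencies used have first coordinate $2\pi N$, so
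\[
|\cM^*(e^{i\langle\xi;x\rangle}A)|\leq\|\nabla A\|_\infty/N .
\]
Hence $\|\rho-\rho_0\|_2\leq7\|\cM^*\rho_0\|_2=o(\|\rho_0\|_2)$. The function $\rho_0/N$ is $C$-Lipschitz, so
\begin{equation}\label{low}
W_1(\mu_X,\mu_n)\geq\frac cN\int\rho_0\rho\,dx\geq\frac cN\|\rho_0\|_2^2 .
\end{equation}

In the plane, this gives $W_p(\mu_X,\mu_n)\geq cn^{-3}$, with deficit at most $Cn^{-8}$.

On the line, the two distribution functions agree outside an interval of length $1/n$. So the quantile functions agree outside a set of measure $C/n$. By H\"older's inequality and \eqref{low},
\[
W_p(\mu_X,\mu_n)\geq c\,n^{1-1/p}\,n^{-4}=c\,n^{-3-1/p},
\]
with deficit at most $Cn^{-9}$.

For small $\e$, choose the least $n$ for which the deficit bound is at most $\e$. The other values of $\e$ follow by monotonicity of $\mathcal W_{d,p}$.

For $d>2$, append to $X$ and to $Z$ an independent, centered, non-degenerate SD vector of $\R^{d-2}$ with bounded jumps and total variance $1$. Inequality \eqref{P} tensorizes, and the distances do not decrease. $\square$

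\medskip
\noindent\textit{Proof of Theorem \ref{T3}.} By the last remark, assume $d\leq2$. Let $\Pi=\sum_{k\geq1}\beta_k\Pi_{n_k}$, where $\beta_1=1$ and $n_1$ is large. For $k\geq2$, put $\beta_k=n_{k-1}^{-6}$, and then choose $n_k\geq2n_{k-1}$ so large that
\[
\beta_k^{-1}+\sum_{i<k}\Pi_{n_i}(\R^d)\leq n_k^{1/k}.
\]
The law $\mu$ is the convolution of $\mu_{n_1}$ with a centered law of total variance at most $1/2$. Its density is therefore bounded above, and bounded below on $B_6$.

Let $n=n_k$ and $\beta=\beta_k=n^{-o(1)}$, so that $\lambda=\beta N^2$ is admissible. Use the same $\rho_0$ as before, except that in the plane the phase of $A_j$ is divided by $\beta$. We split $\cS\rho_0$ into three parts.
\begin{itemize}
\item The term $x\rho_0$ together with the jumps $\beta\Pi_n$. Now $\Gamma$ is multiplied by $\beta$, which the new phase compensates. The previous bounds hold up to a factor $\beta^{-2}=n^{o(1)}$.
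\item The levels $i<k$. Each has mean zero, and its atoms satisfy $|\langle\xi;v\rangle|\geq cN\|v\|$ for all the frequencies used. One integration by parts in $r$ gives
\[
\Big\|v\int_0^1\rho_0(\cdot-rv)\,dr\Big\|_2\leq\frac CN\sum_j\big(\|A_j\|_2+\|\nabla A_j\|_2\big)\leq n^{-3/2+o(1)},
\]
where the sum has the single term $A$ on the line. The total mass of these levels is $n^{o(1)}$.
\item The levels $i>k$. They contribute at most $C\beta_{k+1}\|\nabla\rho_0\|_2\leq Cn^{-3}$.
\end{itemize}
So Proposition \ref{pert} applies with $\epsilon=n^{-9+o(1)}$ on the line, and with $\epsilon=n^{-8+o(1)}$ in the plane. The proof of \eqref{low}, and the lower bounds on $W_p$ deduced from it, are unchanged. Finally, in the plane $\int|\rho|\,dx\geq\|\rho\|_2^2/8\geq c$, which is the statement on total variation. $\square$

\section{Appendix}
\begin{lem}\label{transport}
Consider finite measures on $\R^d$ with finite second moments, the two arguments of $W_2$ having equal mass.
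\begin{itemize}
\item[(i)] $W_2^2$ is subadditive and positively homogeneous in the pair of measures. In particular, adding the same measure to both arguments does not increase $W_2$.
\item[(ii)] If $|\int h\,d(\alpha-\beta)|\leq A\|\nabla h\|_{L^2(\gamma)}$ for all $h\in\mathcal C_c^\infty$, then $W_2(\alpha+\gamma,\beta+\gamma)\leq A$.
\item[(iii)] $W_2(\alpha,\beta)\leq3W_2(\alpha+\beta,2\beta)$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), add or rescale couplings.

For (ii), the Riesz theorem gives a vector field $v$ with $\|v\|_{L^2(\gamma)}\leq A$ and $\beta-\alpha=-\operatorname{div}(v\gamma)$. The curve $\gamma_s=(1-s)\alpha+s\beta+\gamma$ solves the continuity equation with velocity $v\,d\gamma/d\gamma_s$. Since $\gamma_s\geq\gamma$, this velocity has norm at most $A$ in $L^2(\gamma_s)$. By \cite[Theorem 8.3.1]{AGS}, such a curve is $A$-Lipschitz for $W_2$.

For (iii), use (i) and the triangle inequality:
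\[
\sqrt2\,W_2(\alpha,\beta)=W_2(2\alpha,2\beta)\leq W_2(\alpha,\beta)+W_2(\alpha+\beta,2\beta).\qedhere
\]
\end{proof}

There is $c_1\in(0,1/4]$ such that
\begin{equation}\label{cin}
\int_0^1(1-\cos rz)\frac{dr}r\geq c_1\log(1+z^2),\qquad z\in\R .
\end{equation}
Indeed, the ratio of the integral to the logarithm is positive and continuous for $z\neq0$, with limits $1/4$ at $0$ and $1/2$ at infinity. The next two lemmas use the notation of Section \ref{S4}.

\begin{lem}\label{density}
Let $K=2/c_1$. The translated law $\mu$ has a density $p_\mu$ satisfying $p_\mu(x)\leq C/(a+|x|)$.
\end{lem}

\begin{proof}
By concavity, $\log(1+\xi^2v^2)\geq\min(1,v^2/a^2)\log(1+a^2\xi^2)$. So \eqref{cin} and $\Lambda(1/a)=K$ give $|\hat\mu(\xi)|\leq(1+a^2\xi^2)^{-2}$. Thus $\|p_\mu\|_\infty\leq C/a$ and $\|p_\mu'\|_\infty\leq C/a^2$.

The identity $\int\cL f\,d\mu=0$, for $f'\in\mathcal C_c^\infty$, means that
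\[
xp_\mu(x)=\int\Pi_0(dv)\int_0^v\big(p_\mu(x-y)-p_\mu(x)\big)dy+\int\Pi_1(dv)\int_0^vp_\mu(x-y)\,dy .
\]
By \eqref{split}, $|xp_\mu(x)|\leq Ka^2\|p_\mu'\|_\infty+K\leq C$.
\end{proof}

\begin{lem}\label{esseen}
For $0<s\leq1$, we have $|\varphi_s'|\leq Ca\sqrt s\,e^{-\Psi_s/2}$ and
\[
\int_{N/8\leq|\xi|\leq8N}e^{-\Psi_s(\xi)}d\xi\leq\frac{CN}{\sqrt{s\Lambda}}\,e^{-cs^3\Lambda}.
\]
\end{lem}

\begin{proof}
Let $\nu_s$ be the L\'evy measure of $Y_s^0$. Then $\Psi_s(\xi)=\int(1-\cos\xi u)\,\nu_s(du)$, and $\int u^2d\nu_s\leq Ka^2s$ by \eqref{split}. Hence
\[
|\varphi_s'(\xi)|\leq e^{-\Psi_s}\int|u|\,|e^{i\xi u}-1|\,\nu_s(du)\leq a\sqrt{2Ks\Psi_s}\;e^{-\Psi_s},
\]
which gives the first claim.

With $l=1-e^{-s}$,
\[
\int_{e^{-s}}^1(1-\cos rz)\frac{dr}r\geq l-\frac{2|\sin(lz/2)|}{|z|}\geq cs^3\min(1,z^2).
\]
By \eqref{split}, $\Psi_s(\xi)\geq cs^3\Lambda$ for $|\xi|\geq N/8$. It remains to bound the integral of $e^{-\Psi_s/2}$ over $|\xi|\leq8N$ by $CN/\sqrt{s\Lambda}$.

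Put $b(u)=\min(1,N^2u^2)$ and $\lambda_s=\int b\,d\nu_s\geq cs\Lambda$. By Jensen's inequality,
\[
e^{-\Psi_s(\xi)/2}\leq\int\exp\Big(-\frac{\lambda_s(1-\cos\xi u)}{2b(u)}\Big)\frac{b(u)\,\nu_s(du)}{\lambda_s}.
\]
For fixed $u$, the integral of the exponential over one period in $\xi$ is at most $C\sqrt{b(u)/\lambda_s}\,/|u|$. The interval $|\xi|\leq8N$ meets at most $C(1+N|u|)$ periods. The product of these two bounds is at most $CN/\sqrt{\lambda_s}$.
\end{proof}

\end{document}
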